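\documentclass[reqno,12pt]{amsart}
\usepackage[left=2cm,right=2cm,top=1.5cm,bottom=2cm]{geometry}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\cut}[1]{\lVert #1\rVert_\square}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On the number of maximally nonassociative quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasigroup is \emph{maximally nonassociative} if $xy\cdot z=x\cdot yz$ holds only when $x=y=z$. We prove that the number of such quasigroups on a set of size $n$ is $\big((1+o(1))\,n/\e^{2+\gamma}\big)^{n^2}$, where $\gamma$ is the value of an explicit variational problem and $2/3\le\gamma\le1$. Thus a uniformly random quasigroup is maximally nonassociative with probability $\e^{-(\gamma+o(1))n^2}$. The same formula counts quasigroups with $o(n^2)$ associative triples, loops with the least possible number of associative triples, and extremely nonassociative quasigroups. We expect that $\gamma=1$, but do not prove it.
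\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A triple $(x,y,z)$ in a quasigroup $Q$ is \emph{associative} if $xy\cdot z=x\cdot yz$. Write $a(Q)$ for the number of such triples. Kepka \cite{kep} showed that $a(Q)\ge|Q|$, and that in the case of equality the associative triples are those with $x=y=z$. The quasigroup is then called \emph{maximally nonassociative}. Gro\v sek and Hor\'ak \cite{gh}, whose motivation came from hash functions, conjectured that no example has order greater than one. Dr\'apal and Valent \cite{dv2} found one of order nine, and algebraic constructions for most orders followed \cite{dl,lis,dw1}. Dr\'apal and Wanless \cite{dw2} then asked how common the property is. They answered this for the roughly $q^2/4$ quasigroups that arise from quadratic orthomorphisms of $\F_q$, where the limiting proportion is about $1/8.6$ or $1/19.9$ according to $q\bmod4$. We take up the same question for the class of all quasigroups.

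Let $\Omega$ be a finite nonempty set. For real functions $f_1,\dots,f_4$ on $\Omega^3$ put
\begin{equation}\label{e:Lambda}
\Lambda(f_1,f_2,f_3,f_4)=\E\,f_1(x,y,u)f_2(u,z,w)f_3(y,z,v)f_4(x,v,w),
\end{equation}
where $\E$ is the average over all of the variables. A \emph{profile} is a function $W\colon\Omega^3\to[0,\infty)$ that has average $1$ whenever two arguments are fixed and the third varies. Define
\begin{equation}\label{e:gamma}
D(W)=\E\,W\log W,\qquad A(W)=\Lambda(W,W,W,W),\qquad
\gamma=\inf\big(D(W)+A(W)\big),
\end{equation}
the infimum being over all profiles on all finite sets.

\begin{thm}\label{t:main}
The number of maximally nonassociative quasigroups on a given set of size $n$ is
\begin{equation}\label{e:main}
\Big((1+o(1))\frac{n}{\e^{2+\gamma}}\Big)^{n^2}.
\end{equation}
Moreover, $2/3\le\gamma\le1$.
\end{thm}

There are $((1+o(1))n/\e^2)^{n^2}$ quasigroups on the set \cite[Chapter 17]{lw}, so the proportion that are maximally nonassociative is $\e^{-(\gamma+o(1))n^2}$. The formula may be read as follows. It costs a factor $\e^{-D(W)n^2}$ to give the multiplication table the coarse shape $W$. A table of that shape is expected to have $A(W)n^2$ associative triples, and avoiding them costs the Poisson factor $\e^{-A(W)n^2}$. We believe that the constant profile is optimal, so that $\gamma=1$. We have not been able to prove this; see Section~\ref{s:conc}.

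The proof applies to the other extremal classes that have been studied. A loop of order $n$ has at least $3n^2-3n+1$ associative triples, and at least $3n^2-2n$ if it is involutory \cite{dh}. A quasigroup with $i$ idempotents has at least $2n-i$, and is \emph{extremely nonassociative} if equality holds \cite{dv1}.

\begin{thm}\label{t:more}
The expression \eqref{e:main} also gives the number of operations on an $n$-set that yield
\begin{enumerate}
\item[(i)] a quasigroup with $a(Q)\le g(n)$, for any function $g$ with $n\le g(n)=o(n^2)$;
\item[(ii)] a loop with $a(Q)=3n^2-3n+1$;
\item[(iii)] an involutory loop with $a(Q)=3n^2-2n$;
\item[(iv)] an extremely nonassociative quasigroup with exactly $i$ idempotents, for any $i=i(n)$ with $0\le i\le n-9$.
\end{enumerate}
\end{thm}

In particular, all of these classes are nonempty for large $n$. For maximally nonassociative quasigroups this was anticipated in \cite{dw1}. For class (ii), no example of order $n>1$ was known to the authors of \cite{dh}.

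The closest earlier work is that of Kwan and Pham \cite{kp}. They obtained variational formulas for lower tails in which, as in \eqref{e:gamma}, an entropy cost is added to a Poisson cost. They also counted Pasch-free Steiner triple systems and intercalate-free Latin squares to within a factor $\e^{o(n^2)}$. Theorem~\ref{t:main} is a result of the same kind, although we do not use their theorems. An associative triple is a Pasch configuration in which three of the six points change roles between row, column and symbol. It is therefore not preserved by isotopy, and is not excluded by the constructions of Latin squares of high girth in \cite{ksss,lp}.

Our lower bound uses a sparse algebraic template, an idea due to Keevash \cite{kee1}, and a random greedy process of the type studied in \cite{bw,gklo}. The process is run with weights that are martingales, as in Johansson's colouring argument \cite{joh}. The upper bound is an entropy argument in the style of \cite{ll}, with the loss of entropy measured by mutual information as in \cite{rt}. Besides standard inequalities and the weak regularity lemma \cite{fk}, we need the following special case of \cite[Theorem 1.7]{kee2}.

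\begin{thm}[Keevash]\label{t:keevash}
There exist $c_0>0$ and integers $\ell,N_0$ with the following property. Let $G$ be a tripartite graph with parts of size $N\ge N_0$ and with $3dN^2$ edges, where $d\ge N^{-c_0}$. Suppose that each vertex has equally many neighbours in the other two parts. Suppose also that, for $1\le s\le\ell$, any $s$ vertices outside a part have $(1\pm c_0d^\ell)d^sN$ common neighbours in that part. Then the edges of $G$ can be partitioned into triangles.
\end{thm}

Section~\ref{s:frames} reduces the constructions to one problem about extending a partial Latin square, and Section~\ref{s:gamma} contains what we need to know about $\gamma$. The template is built in Section~\ref{s:template}. Section~\ref{s:process} produces many almost complete squares, and Section~\ref{s:complete} completes them. The upper bound is proved in Section~\ref{s:upper}, which ends with the proofs of Theorems~\ref{t:main} and~\ref{t:more}.

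\section{Frames and configurations}\label{s:frames}

Fix a set $Q$ of $n$ points. An \emph{entry} is an element of $Q^3$. Its coordinates occupy \emph{slots} $1$, $2$ and $3$ (row, column and symbol). A \emph{vertex} is a point placed in a slot. A \emph{pair} consists of two vertices in different slots, and those slots are its \emph{type}. Each entry covers three pairs, and the \emph{star} of a pair is the set of entries that cover it. A partial Latin square is a set of entries that covers each pair at most once. We identify a quasigroup with the Latin square formed by the entries $(x,y,xy)$.

A \emph{configuration} assigns points to the six \emph{letters} $x,y,z,u,v,w$. It carries the entries
\[
T_1=(x,y,u),\qquad T_2=(u,z,w),\qquad T_3=(y,z,v),\qquad T_4=(x,v,w)
\]
in its four \emph{positions}. The configurations contained in a Latin square correspond to its associative triples. Any two positions share exactly one letter. The letters $x,z,w$ occupy slots $1,2,3$ respectively in both of their positions, while $y,u,v$ occupy slots $\{1,2\}$, $\{1,3\}$, $\{2,3\}$. Hence a letter can be recognised from the slots that it occupies.

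A \emph{frame} is a partial Latin square $F$, together with a set $V\subseteq Q$, such that
\begin{itemize}
\item either $V=Q$, or else $V=Q\setminus\{o\}$ and $(o,o,o)\in F$;
\item $F$ covers every pair whose points are equal or are not both in $V$; and
\item each point of $V$ lies in at most six entries of $F$.
\end{itemize}
An entry is \emph{proper} if it shares no pair with an entry of $F$. It then consists of three distinct points of $V$. A configuration is \emph{forbidden} if each of its entries is proper or lies in $F$, at least one is proper, and no proper entry occurs twice. A set of entries is \emph{clean} if it contains no forbidden configuration.

\begin{lem}\label{l:repeat}
If a proper entry occurs twice in a configuration, then $T_1=T_4$, $T_2=T_3$ or $T_2=T_4$. The other two entries are then, respectively,
\[
(y,z,y),\,(u,z,u);\qquad (x,y,y),\,(x,v,v);\qquad (x,y,x),\,(y,z,z).
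\]
In particular, a configuration with four proper entries is forbidden.
\end{lem}

\begin{proof}
Each of $T_1=T_2$, $T_1=T_3$ and $T_3=T_4$ forces a repeated point in that entry. The rest follows by substitution.
\end{proof}

\begin{lem}\label{l:frames}
Let $n$ be large. For the maximally nonassociative quasigroups, and for each of the classes {\rm(ii)--(iv)} of Theorem~$\ref{t:more}$, there is a frame $F$ such that every clean Latin square containing $F$ belongs to the class.
\end{lem}

\begin{proof}
In such a square, every associative triple comes from a configuration inside $F$ or from one of the three patterns of Lemma~\ref{l:repeat}. The frame $\{(x,x,x):x\in Q\}$ thus allows only $x=y=z$.

For loops let $V=\Z_{n-1}$. Take $(o,o,o)$ and all $(o,x,x)$ and $(x,o,x)$. The three patterns then force $o\in\{x,y,z\}$. For (iii) add all $(x,x,o)$, which allows only the further triples $(x,x,x)$. For (ii) add instead all $(x,x+1,o)$ and $(x,x,x+3)$. If a configuration inside $F$ has $x,y,z\in V$, then $y-x,z-y\in\{0,1\}$. Both bracketings are defined in $F$ only when $y-x=z-y=1$, and then they equal $x+2$ and $x$. So no further triple is allowed.

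For (iv) let $Q=V$ be the disjoint union of an $i$-set $I$ and $\Z_j$, where $j=n-i\ge9$. Take $(x,x,x)$ for $x\in I$, and $(x+1,x,x)$, $(x,x+2,x)$, $(x,x,x+5)$ for $x\in\Z_j$. Checking the nine cases $y-x,z-y\in\{-1,0,2\}$ shows that the configurations inside $F$ come from the $i$ idempotents and the $j$ triples $(y+1,y,y+2)$. Only the third pattern can occur, and it gives the $j$ triples $(x,x+2,x+1)$. The total is $i+2j=2n-i$.
\end{proof}

For a partial Latin square $P$ and an entry $e$, let $C_P(e)$ be the set of proper entries $h$ such that some forbidden configuration has $e$ and $h$ in two positions and entries of $P$ in the other two. For proper entries this relation is symmetric.

\begin{lem}\label{l:det}
Let $P$ be a partial Latin square.
\begin{enumerate}
\item[(i)] A configuration is determined by the entries in two positions, if the entry in a given third position is to lie in $P$.
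\item[(ii)] Fix the entry in one position, and require two other given positions to carry entries of $P$. Then each of the three remaining letters determines the configuration.
\item[(iii)] The set $C_P(e)$ has size $O(n)$, and contains $O(1)$ entries of any star.
\end{enumerate}
\end{lem}

\begin{proof}
An entry of $P$ is determined by any two of its coordinates. This gives (i) and (ii). Part (iii) follows from (ii), because every pair of $h$ involves a letter that is not shared with $e$.
\end{proof}

\section{The constant $\gamma$}\label{s:gamma}

Put $\ent(s)=s\log s-s+1\ge0$, so that $D(W)=\E\ent(W)$. For a profile $W$ let $\Phi_j(e)$ be the average of $\prod_{i\ne j}W(T_i)$ over configurations with $T_j=e$, and put $\Phi=\Phi_1+\dots+\Phi_4$. Averaging out one letter at a time shows that each $\Phi_j$ is a profile. Clearly $\E\,W\Phi=4A(W)$.

\begin{prop}\label{p:gamma}
We have $2/3\le\gamma\le1$.
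\end{prop}

\begin{proof}
The constant profile gives $\gamma\le1$. For any profile $W$, define functions $s,s'$ of $(x,y,z,w)$ by $2s=\E_uW(T_1)W(T_2)$ and $2s'=\E_vW(T_3)W(T_4)$. Both have mean $1/2$, and $A(W)=\E\,4ss'$. By Jensen's inequality, $\E\ent(2s)$ and $\E\ent(2s')$ are at most $D(W)$. Since $\frac12\ent(2s)=\ent(s)+s\log2-\frac12$, it follows that
\[
D(W)+A(W)\ge\log2+\E\big(\ent(s)+\ent(s')+4ss'-1\big)\ge\log2+\min_{s\ge0}\big(\ent(s)-\e^{-4s}\big),
\]
where we have minimised over $s'$. The second derivative of $\ent(s)-\e^{-4s}$ changes sign twice. The function has two local minima, near $0.028$ and $0.894$, and at both its value is $-0.0221\ldots$. Hence $\gamma>0.67$.
\end{proof}

Call a function $\xi$ on pairs \emph{balanced} if, at each vertex $a$, its averages over the pairs of the two types that contain $a$ have a common value $\xi(a)$. Let $m$ be its overall average, and put
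\begin{equation}\label{e:star}
\xi^*(x,y,u)=\xi(x,y)+\xi(x,u)+\xi(y,u)-\xi(x)-\xi(y)-\xi(u)+m,
\end{equation}
where $x,y,u$ are read as vertices in slots $1,2,3$. The average of $\xi^*$ over the star of any pair $\pi$ is $\xi(\pi)$.

\begin{lem}\label{l:trunc}
For each $\zeta>0$ there is $K$ such that $D(W)+A(\min(W,K))\ge\gamma-\zeta$ for every profile $W$.
\end{lem}

\begin{proof}
We may assume that $D(W)<1$. Take $\theta$ small and $K$ with $2/\log K\le\theta^2$, so that $\E(W-K)_+\le\theta^2$. Call a vertex \emph{heavy} if the average of $(W-K)_+$ over the entries containing it exceeds $\theta$. In each slot the proportion of heavy vertices is at most $\theta$. Let $W_1$ be $0$ on entries with a heavy vertex and $\min(W,K)$ elsewhere.

Let $1-\xi(\pi)$ be the average of $W_1$ on the star of $\pi$. Then $\xi$ is balanced, $0\le\xi\le1$ and $m\le4\theta$. Also $\xi=1$ at heavy vertices and on pairs containing them, while $\xi(a)\le3\theta$ at the other vertices. Put $\omega=\xi^*+9\theta$. Considering the number of heavy vertices in \eqref{e:star} gives
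\[
0\le\omega\le\xi(x,y)+\xi(x,u)+\xi(y,u)+13\theta\le5.
\]
Hence $\E\,\omega g\le25\theta$ for every $g\ge0$ whose averages on stars are at most $1$.

Now $W'=(W_1+\omega)/(1+9\theta)$ is a profile. Taking for $g$ the functions $\Phi_j$ of $W'$ gives $A(W')\le A(W_1)+100\theta$. Next, $\E\ent(W_1)\le D(W)+3\theta$ and $\ent(W_1+\omega)\le\ent(W_1)+\omega\log(W_1+5)$. The averages of $\log(W_1+5)$ on stars are at most $\log6$. So $D(W')\le\E\ent(W_1+\omega)+9\theta\le D(W)+O(\theta)$. The lemma follows from $D(W')+A(W')\ge\gamma$.
\end{proof}

\section{Trades in a sparse template}\label{s:template}

In Sections~\ref{s:template}--\ref{s:complete} a frame $F$ is given, and all estimates are uniform in $F$. Put $N=|V|$ and $\eps=(\log n)^{-2}$. An event holds \emph{with high probability} if it fails with probability $n^{-\omega(1)}$. Polynomially many such events may thus be assumed at once.

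Let $\F$ be the field of characteristic $2$ with $N<|\F|\le2N$. Fix $\alpha\in\F\setminus\{0,1\}$ and put $\beta=\alpha^{-1}$. We shall identify $V$ with a subset of $\F\setminus\{0\}$. Let $B_0$ be the set of proper entries of the form $(x,y,\alpha(x+y))$. Then $F\cup B_0$ is a partial Latin square.

\begin{lem}\label{l:few}
Each proper entry forms $O(1)$ configurations with three entries of $F\cup B_0$. Each point of $V$ lies in $O(1)$ proper entries that form a configuration with three entries of $F$.
\end{lem}

\begin{proof}
Suppose first that the three entries lie in $B_0$. Eliminating two unknown letters leaves a linear equation for the third, in which its coefficient is $\alpha+\alpha^2\ne0$. (The letter left is $z,y,x,y$ when the given entry is $T_1,T_2,T_3,T_4$ respectively.) If one of the three entries lies in $F$, then there are $O(1)$ choices for it, since it meets the given entry. Now apply Lemma~\ref{l:det}(i).

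For the second claim, there are $O(1)$ choices for the entry of $F$ that shares the given point. One of its other two points lies in $V$, so there are $O(1)$ choices for a second entry of $F$. Lemma~\ref{l:det}(i) applies again.
\end{proof}

For $(a_1,a_2,a_3)\in\F^3$ put $b_1=a_2+\beta a_3$, $b_2=a_1+\beta a_3$ and $b_3=\alpha(a_1+a_2)$. In the switch
\begin{equation}\label{e:switch}
\begin{aligned}
&(a_1,a_2,b_3),\ (a_1,b_2,a_3),\ (b_1,a_2,a_3),\ (b_1,b_2,b_3)\\
&\qquad\longmapsto\ (a_1,a_2,a_3),\ (a_1,b_2,b_3),\ (b_1,a_2,b_3),\ (b_1,b_2,a_3)
\end{aligned}
\end{equation}
the first four entries have the form $(x,y,\alpha(x+y))$, and the last four cover the same pairs.

Let $e_0=(r,c,s)$ be a proper entry, whose points we call \emph{roots}. The \emph{trade} for $e_0$ with \emph{parameters} $(r',c',s')\in\F^3$ is defined as follows. First use \eqref{e:switch} to introduce $(r,c',s')$, $(r',c,s')$ and $(r',c',s)$. Then replace these three entries and $e_0$ by $(r,c,s')$, $(r,c',s)$, $(r',c,s)$ and $(r',c',s')$. Altogether, $e_0$ and twelve \emph{old} entries are replaced by thirteen \emph{new} entries that cover the same pairs. The points involved are
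\[
\begin{array}{llllll}
\text{slot 1:}\quad& r,& r',& c'+\beta s',& c+\beta s',& c'+\beta s;\\
\text{slot 2:}& c,& c',& r+\beta s',& r'+\beta s',& r'+\beta s;\\
\text{slot 3:}& s,& s',& \alpha(r+c'),& \alpha(r'+c),& \alpha(r'+c').
\end{array}
\]
The following properties can be read off from this list and \eqref{e:switch}.
\begin{enumerate}
\item[(P1)] The fifteen points are distinct affine functions of the parameters. Only the roots are constant. Two nonconstant points from one slot have linearly independent linear parts.
\item[(P2)] For each new entry there is a parameter on which exactly one of its coordinates depends. As that parameter varies, the entry runs through a star.
\item[(P3)] Each old or new entry either contains a root and determines a parameter, or determines two parameters.
\end{enumerate}
A trade is \emph{regular} if its fifteen points are distinct elements of $V$ and no two of them, except possibly two roots, lie in a common entry of $F$. Its old entries then lie in $B_0$ and its new entries are proper. A trade is \emph{spoiled} by $P$ if some forbidden configuration consists of at least one new entry together with entries of $P$.

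\begin{lem}\label{l:two}
At most two positions of a forbidden configuration carry old or new entries of a regular trade. If two do, then each of the other two entries contains two (possibly equal) points from one slot of the trade, and these entries are not both in $F$.
\end{lem}

\begin{proof}
Each point of the trade occurs in one slot only. So two of its entries can share only the letter $x$, $z$ or $w$, and their positions are $\{1,4\}$, $\{2,3\}$ or $\{2,4\}$. This rules out three positions. In each of the other two slots, the two points of these entries are letters of one of the remaining positions. In at least one slot the points differ, and then they lie in no common entry of $F$.
\end{proof}

\begin{lem}\label{l:spoil}
Let $f$ be a proper entry of a partial Latin square $P$. For a given $e_0$, only $O(n^2)$ regular trades are spoiled by $P$ through a configuration that contains $f$.
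\end{lem}

\begin{proof}
If the configuration has one new entry, then that entry lies in $C_P(f)$, and we apply (P2) and Lemma~\ref{l:det}(iii). If it has two, then by Lemma~\ref{l:two} the entry $f$ contains a point of the trade that is not a root, and we apply (P1).
\end{proof}

\begin{prop}\label{p:template}
We can embed $V$ in $\F\setminus\{0\}$ and choose $B\subseteq B_0$ so that $F\cup B$ is clean, each point lies in $O(\eps n)$ entries of $B$, and the following holds. Every proper entry has $\Omega(\eps^{12}n^3)$ regular trades whose old entries lie in $B$ and which are not spoiled by $F\cup B$.
\end{prop}

\begin{proof}
Choose the embedding uniformly at random, and fix distinct nonzero $r,c,s\in\F$. By (P1), all but $O(n^2)$ choices of parameters give fifteen distinct nonzero points. For each such choice, with probability at least $2^{-12}-o(1)$ the twelve points other than the roots lie in $V$ and the condition on entries of $F$ holds. Composing the embedding with a transposition affects $O(n^2)$ choices. By Azuma's inequality for random permutations, there is an embedding for which every proper entry has $\Omega(n^3)$ regular trades. Fix it.

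Form $B_1$ by keeping each entry of $B_0$ independently with probability $\eps$. Obtain $B$ by deleting from $B_1$ all entries that lie in a forbidden configuration of $F\cup B_1$. The bound on the number of entries at a point holds with high probability.

Fix $e_0$. A \emph{threat} to a regular trade is a forbidden configuration that contains an old or new entry, and all of whose entries are new or lie in $F\cup B_0$. By Lemmas~\ref{l:det}(i) and~\ref{l:few}, each trade has $O(1)$ threats. Discard the trades that have a threat with three entries in $F$. There are $O(n^2)$ of them, by Lemma~\ref{l:few} and (P3). By Lemma~\ref{l:two}, every threat to a remaining trade contains an entry of $B_0$ that is not old. So, with probability at least $\eps^{12}(1-O(\eps))$, the old entries lie in $B_1$ and each threat has an entry in $B_0\setminus B_1$. The trade is then as required.

This event depends on $O(1)$ entries of $B_0$. Conversely, each entry of $B_0$ is relevant to $O(n^2)$ trades, by (P3) and Lemmas~\ref{l:few} and~\ref{l:spoil}. The squares of these numbers therefore sum to $O(n^5)$. By McDiarmid's inequality, with high probability the number of trades for which the event occurs is within $n^{2.6}$ of its mean.
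\end{proof}

\section{Avoiding associative triples}\label{s:process}

Fix a strictly positive profile $W$ on a set of size $k$. Split $V$ into $k$ classes whose sizes differ by at most one, and regard $W$ and $\Phi$ as functions on $V^3$. Implied constants may depend on $W$, and $\tilde O$ hides powers of $\log n$. With $\ell$ as in Theorem~\ref{t:keevash}, put
\[
\eta=\eps^{30},\qquad\delta=\eta^{2\ell+1},\qquad\rho=\delta^{-4}/n,\qquad t_0=1-\delta.
\]

We grow a clean partial Latin square $M_t$ in continuous time, starting from $M_0=F\cup B$. A proper entry $e\notin M_t$ is \emph{live} if $M_t\cup\{e\}$ is a clean partial Latin square. Live entries carry weights $p_t(e)$, and all other entries have weight $0$. For a set of entries, a pair or a vertex, $p_t(\cdot)$ denotes the total weight of the entries that belong to the set or contain the pair or vertex.

\begin{lem}\label{l:init}
There are weights $p_0(e)=(W(e)+O(\eps))/N$ on the live entries such that $p_0(\pi)=1$ for every pair $\pi$ not covered by $M_0$.
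\end{lem}

\begin{proof}
In the star of such a pair, only $O(\eps n)$ entries fail to be live. Indeed, each of them either shares a pair with, or lies in $C_{M_0}(f)$ for, one of the $O(\eps n)$ entries $f\in M_0$ that contain a point of $\pi$.

Given weights $p$ on the live entries, put $\xi(\pi)=1-p(\pi)$ on uncovered pairs and $\xi(\pi)=0$ on the other pairs of points of $V$. This function is balanced. Start from $p=W/N$, for which $\|\xi\|_\infty=O(\eps)$. Adding $\xi^*/N$ to the weights of the live entries changes $Np$ by at most $7\|\xi\|_\infty$, and multiplies $\|\xi\|_\infty$ by $O(\eps)$. Repeat this step and pass to the limit.
\end{proof}

For a proper entry $e$, live or not, write $C_t(e)=C_{M_t}(e)$. Let $C^1_t(e)$ consist of the members of $C_t(e)$ that arise from two entries of $M_t\setminus M_0$, and put $C^0_t(e)=C_t(e)\setminus C^1_t(e)$. Obtain $\Gamma_t(e)$ from $C_t(e)$, and $\Gamma_t^1(e)$ from $C_t^1(e)$, by adding all entries that share a pair with $e$, including $e$ itself.

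Each live entry $e$ is \emph{selected}, and added to $M_t$, at rate $p_t(e)$. It ceases to be live precisely when a member of $\Gamma_t(e)$ is selected, which happens at rate $\kappa_t(e)=p_t(\Gamma_t(e))$. While $e$ is live we let
\[
p_t(e)=p_0(e)\exp\int_0^t\kappa_s(e)\,ds.
\]
We stop at time $t_0$, or earlier if one of the following conditions fails.
\begin{enumerate}
\item[(a)] $|p_t(\pi)-1/(1-t)|\le n^{-1/4}$ for every pair $\pi$ not covered by $M_t$.
\item[(b)] $p_t(C_t^1(e))\le3t^2\Phi(e)+\eps^{1/3}$ and $p_t(C_t^0(e))\le\eps^{1/2}$ for every proper $e$.
\item[(c)] $|C_t(e)\cap C_t^1(e')|\le n^{1/2}$ for all distinct proper $e,e'$.
\end{enumerate}
Up to the stopping time each $p_t(e)$ is a martingale, and (a) and (b) give
\begin{equation}\label{e:weights}
p_t(e)\le(1+o(1))\frac{W(e)}{n(1-t)^3}\exp\big(t^3\Phi(e)\big)\le\rho.
\end{equation}

We use Freedman's inequality in its form for counting processes \cite{vdg}. Suppose that selecting $f$ at time $t$ contributes a predictable amount $\Delta_t(f)$ to some quantity, where $|\Delta_t(f)|\le b$ and $\int\sum_fp_t(f)|\Delta_t(f)|\,dt\le v$. The \emph{noise} is the sum of the contributions so far, minus $\int\sum_fp_t(f)\Delta_t(f)\,dt$. The probability that it ever exceeds $\lambda$ in absolute value is at most
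\begin{equation}\label{e:freedman}
2\exp\big(-\lambda^2/(2b(v+\lambda))\big).
\end{equation}

\begin{lem}\label{l:run}
With high probability the process reaches time $t_0$ with {\rm(a)--(c)} satisfied.
\end{lem}

\begin{proof}
We show that with high probability each condition holds, with room to spare, at the stopping time.

\emph{Condition} (a). Follow $p_t(\pi)$ until $\pi$ is covered. For a live $e$ in the star of $\pi$, the rate $\kappa_t(e)$ is $p_t(\pi)$ plus the rate at which $e$ is removed by selections outside that star. Hence $p_t(\pi)=1+\int_0^tp_s(\pi)^2\,ds$ plus noise. A selection outside the star removes $O(1)$ entries from it, by Lemma~\ref{l:det}(iii). So \eqref{e:freedman} applies with $b=O(\rho)$, $v=\tilde O(1)$ and $\lambda=n^{-1/3}$. Gronwall's inequality gives $|p_t(\pi)-1/(1-t)|\le\delta^{-3}n^{-1/3}$.

\emph{Condition} (c). Give each entry an independent Poisson clock of rate $\rho$, and accept each ring with probability $p_t(e)/\rho$. This generates the process, and shows that any $j$ given entries are all selected with probability at most $\rho^j$.

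A member $h$ of the intersection comes with configurations on $e,f,g,h$ and on $e',f',g',h$, where $f,g\in M_t$ and $f',g'\in M_t\setminus M_0$. Fix all of the positions, in one of $O(1)$ ways. If the letters that $h$ shares with $e$ and with $e'$ are in different slots of $h$, then $h$ lies in a fixed star and there are $O(1)$ possibilities. Otherwise let $b_1,b_2$ be the other two points of $h$, with $b_1$ in $f,f'$ and $b_2$ in $g,g'$. Let $d$ be the point shared by $f,g$, and $d'$ the point shared by $f',g'$. Each of $b_1,b_2,d,d'$ determines $h$, by Lemma~\ref{l:det}(ii). After ignoring $O(1)$ possibilities, none of them is a point of $e$ or $e'$.

Suppose that $\{f,g\}=\{f',g'\}$. All of these entries are then proper, and $b_2$ is not a point of $f$. So $f=f'$, $g=g'$ and $d=d'$. The slots occupied by $b_1,b_2,d$ identify their letters, and hence the positions of $f,g,h$. This gives $e=e'$, a contradiction. By symmetry we may therefore assume that $g'\notin\{f,g,f'\}$.

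Give each conceivable \emph{witness} $(f,g,f',g')$ the weight $\rho^j$, where $j$ is the number of its distinct entries outside $M_0$. There are at most $n$ choices for $b_1$. Each of $f,g,f'$ in turn has two known coordinates, and so contributes a factor of at most $3+n\rho$. The entry $g'$ is then determined, and contributes $\rho$. The total weight is thus $\tilde O(1)$. Each entry of $M_t$ occurs in at most four witnesses that lie in $M_t$. So if (c) fails, then some $r=\lceil n^{1/3}\rceil$ witnesses have disjoint sets of selected entries. This has probability at most $\tilde O(1)^r/r!$.

\emph{Condition} (b). Fix a proper $e$ and $\tau\in\{1/n,2/n,\dots,1\}$. For $t\le\tau$ put $q_t(f)=1$ if $f\in M_t$, and $q_t(f)=(\tau-t)p_t(f)$ otherwise. Consider the forbidden configurations that have $e$ in one position and a proper entry $h$ in a second, marked position, and in which $h$ and the remaining entries $f,g$ form a partial Latin square. Each gives a \emph{term} $Z=q_t(f)q_t(g)p_t(h)$. Let $Y_t^0$ be the sum of the terms with $f\in M_0$ or $g\in M_0$, and $Y_t^1$ the sum of the others. Then $p_t(C_t^j(e))\le Y_t^j$. Since each point of $e$ lies in $O(\eps n)$ entries of $M_0$, Lemmas~\ref{l:det}(i) and~\ref{l:init} give
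\[
Y_0^0=O(\eps)\qquad\text{and}\qquad Y_0^1\le3\tau^2\Phi(e)+O(\eps).
\]

When $f'$ is selected, the change in $Z$ is at most $Z^+-Z^-$, where these quantities are defined as follows. If $f'\in\{f,g\}$, then $Z^+$ is the product of the other two factors. If $f'\ne e$ and $f'\in\Gamma_t^1(f'')$ for a live $f''\in\{f,g,h\}$, then $Z^-=Z$. In all other cases they are zero. Between selections,
\[
\frac{dZ}{dt}=Z\sum_{f''}\kappa_t(f'')-\sum_{f'}p_t(f')Z^+,
\]
where $f''$ runs over the live members of $\{f,g,h\}$. Any two of the sets $\Gamma_t^1(f'')$ have $O(n^{1/2})$ common entries, by (c) and Lemma~\ref{l:det}(iii). Together with (b), this shows that
\[
\sum_{f'}p_t(f')Z^-\ge Z\Big(\sum_{f''}\big(\kappa_t(f'')-\eps^{1/2}\big)-O(\rho n^{1/2})\Big).
\]
Hence $Y_t^j$ is at most $Y_0^j+4\eps^{1/2}\int_0^tY_s^j\,ds$ plus the noise of the contributions $\sum(Z^+-Z^-)$.

There are $O(n^i)$ nonzero terms with $i$ live entries, each at most $\rho^i$. For a given $f'$, the number of these with $Z^-\ne0$ is $O(n^{1/2})$ if $i=1$, by (c). It is $O(n^{i-1})$ if $i\in\{2,3\}$, by Lemma~\ref{l:det}, since $|\Gamma_t^1(f')|=O(n)$. Also $\sum Z^+=O(\rho+n\rho^2)$. So \eqref{e:freedman} applies with $b=\tilde O(n^{-1/2})$, $v=\tilde O(1)$ and $\lambda=n^{-1/5}$. Gronwall's inequality gives $Y_t^j\le(Y_0^j+n^{-1/5})\exp(4\eps^{1/2})$. Condition (b) follows on taking $\tau$ within $1/n$ of $t$.
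\end{proof}

To describe the outcome, we attach to a partial Latin square $M\supseteq F$ some \emph{test sets} of pairs. A test set of the first kind consists of all pairs of one type at a vertex. For the second kind, take a pair $\pi$ not covered by $F$ and a position $i$. Consider the configurations in which $T_i$ covers $\pi$, and the two other positions containing a letter of $\pi$ carry entries of $M$. The last position shares one letter with $T_i$. Let $\mu(\pi,i)$ be the set of pairs formed by its other two letters. There are $O(n^2)$ test sets, and each consists of at most $n$ pairs of a single type.

\begin{prop}\label{p:many}
There are at least $\big(n\e^{-2-D(W)-A(W)-o(1)}\big)^{n^2}$ clean partial Latin squares $M\supseteq F\cup B$ such that
\begin{enumerate}
\item[(M1)] each test set has $O(\delta n)$ pairs that are not covered by $M$; and
\item[(M2)] each proper entry has at least $\eps^{13}n^3$ regular trades whose old entries lie in $B$ and which are not spoiled by $M$.
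\end{enumerate}
\end{prop}

\begin{proof}
We first show that $M=M_{t_0}$ has both properties with high probability. For a vertex $a$ in $V$, the martingale $p_t(a)$ starts at $N-O(\eps n)$. By \eqref{e:freedman} with $b=\tilde O(1)$ and $v=\tilde O(n)$, it moves by at most $n^{2/3}$. With (a), this proves (M1) for the first kind of test set. It also shows that the total weight is $(1-o(1))n^2$ throughout.

Now consider $\mu(\pi,i)$. Ignore the $O(1)$ pairs for which one of the two entries of $M$ lies in $F$. Let $\pi'$ be another uncovered pair in the set. Each live entry $h$ in the star of $\pi'$ completes a configuration whose entry $e=T_i$ covers $\pi$. For all but $O(1)$ of these $h$, the entry $e$ is proper, and then $h\in C_{t_0}(e)$ by Lemma~\ref{l:repeat}. By (a), the pair $\pi'$ thus contributes at least $1/(2\delta)$ to $\sum_ep_{t_0}(C_{t_0}(e))$, the sum being over the proper entries that cover $\pi$. This sum is $O(n)$ by (b), which proves (M1).

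For a proper $e_0$, let $U_t$ be the number of trades from Proposition~\ref{p:template} that are not spoiled by $M_t$. Such a trade is spoiled through one new entry at rate $O(1)$, by (b). It is spoiled through two new entries at rate $O(\rho)$, by Lemma~\ref{l:det}(i). So $\e^{Ct}U_t$ is a submartingale for a suitable constant $C$. Its jumps are $O(n^2)$, by Lemma~\ref{l:spoil}. Now \eqref{e:freedman} with $v=O(n^3)$ and $\lambda=n^{2.6}$ gives (M2).

It remains to count. Let $t_e$ be the time at which $e$ is selected. Put $w_0=\min W$ and
\[
\Psi(t,e)=\log\big(W(e)/w_0\big)-3\log(1-t)+t^3\Phi(e)\ge0.
\]
The weights are nonnegative martingales, so the expectation of $\sum\Psi(t_e,e)$ over the selected entries is at most
\[
\int_0^1\sum_ep_0(e)\Psi(t,e)\,dt=\big(D(W)-\log w_0+3+A(W)+o(1)\big)n^2.
\]
By Markov's inequality, with probability at least $\eps/2$ the sum is at most $1+\eps$ times this bound. Call a run \emph{good} if this happens and all of the high probability events above occur. A run is good with probability at least $\eps/4$.

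A good run that ends at $M$ is specified by the times $t_e\in[0,1]$ of the $n^2-O(\eps n^2)$ entries of $M\setminus M_0$. Its probability density is
\[
\prod_ep_{t_e-}(e)\cdot\exp\Big(-\int_0^{t_0}\sum_fp_t(f)\,dt\Big)\le\exp\Big(\big(-\log n+D(W)+A(W)+2+o(1)\big)n^2\Big),
\]
by \eqref{e:weights}. The right hand side therefore bounds the probability of a good run ending at any particular $M$. The result follows.
\end{proof}

\section{Completing the square}\label{s:complete}

\begin{prop}\label{p:complete}
For each $M$ in Proposition~$\ref{p:many}$ there is a clean Latin square that contains $F$ and differs from $M$ in $O(\eps^{15}n^2)$ entries.
\end{prop}

\begin{proof}
Form $R$ by choosing each entry of $M\setminus F$ independently with probability $\eta$. Let $G$ be the tripartite graph, on three copies of $V$, whose edges are the pairs not covered by $M\setminus R$. Each vertex has equally many neighbours in the other two parts. Take $s\le\ell$ vertices outside a part. By (M1), all but $O(\delta n)$ vertices of that part are joined to them through $s$ distinct entries of $M\setminus F$, and these sets of entries are disjoint. So with high probability there are $\eta^sN+O(\delta n)$ common neighbours. Likewise, each test set has $O(\eta n)$ pairs in $G$. Fix such an $R$. As $\delta=\eta^{2\ell+1}$, Theorem~\ref{t:keevash} provides a set $X$ of proper entries for which $(M\setminus R)\cup X$ is a Latin square. Each vertex lies in $O(\eta n)$ entries of $X$.

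We remove the entries of $X$ one at a time by trades. Let $P$ be the current square without the unprocessed entries of $X$, so that initially $P=M\setminus R$. A pair is \emph{touched} if it lies in $G$ or is covered by an old entry of a trade already made. Entries of $M\setminus P$ and $P\setminus M$ cover only touched pairs. We keep $P$ clean, and continue for as long as
\begin{equation}\label{e:touched}
\text{each test set of $M$ contains at most $\eps^{15}n$ touched pairs.}
\end{equation}

Let $e_0$ be the next entry of $X$, and consider its trades from (M2). By (P3) and \eqref{e:touched}, only $O(\eps^{15}n^3)$ of them have an old entry outside $P$. If one of them is spoiled by $P$, then the configuration responsible contains an entry of $P\setminus M$. There are two cases.

Suppose that the configuration has two new entries. By Lemma~\ref{l:two}, two distinct points from one slot of the trade are then the points of a touched pair. By (P1) and \eqref{e:touched}, this accounts for $O(\eps^{15}n^3)$ trades.

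Suppose that it has one new entry $e$, in position $i$. By (P2), we may fix two parameters so that $e$ runs through the star of a pair $\pi$. There are $O(\eps^{15}n)$ entries $f\in P\setminus M$ that contain a point of $\pi$, and each $C_P(f)$ has $O(1)$ entries in that star. If no such $f$ is involved, then the last position carries an entry of $P$ that covers a touched pair of $\mu(\pi,i)$. There are at most $\eps^{15}n$ such entries, and each determines $e$. So this case also accounts for $O(\eps^{15}n^3)$ trades.

At least $\eps^{13}n^3/2$ trades remain. Make one of them, chosen uniformly at random. The new $P$ is clean.

It remains to maintain \eqref{e:touched}. Fix $f\in B$. By (P3), the conditional probability that a step uses $f$ as an old entry is $O(\eps^{-13}n^{-1})$ if $f$ contains a root, and $O(\eps^{-13}n^{-2})$ otherwise. There are $O(\eta n)$ steps of the first sort and $O(\eta n^2)$ steps in all. These probabilities therefore sum to $O(\eps^{17})$. At most $n$ entries of $B$ cover a pair of a given test set, and each step uses twelve entries. By Freedman's inequality, with high probability \eqref{e:touched} never fails. At the end $P$ is the required square.
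\end{proof}

\begin{thm}\label{t:lower}
Every frame on $n$ points lies in at least $\big(n\e^{-2-\gamma-o(1)}\big)^{n^2}$ clean Latin squares.
\end{thm}

\begin{proof}
In Proposition~\ref{p:complete}, each Latin square arises from at most $n^{O(\eps^{15}n^2)}=\e^{o(n^2)}$ partial squares $M$. Now apply Proposition~\ref{p:many}. Replacing $W$ by $(1-\theta)W+\theta$, for small $\theta>0$, shows that strictly positive profiles come arbitrarily close to the infimum in \eqref{e:gamma}.
\end{proof}

\section{The upper bound}\label{s:upper}

Frames play no part in this section. For a set $P$ of entries, let $\hat P$ be $n$ times its indicator function. For a function $f$ of two or three variables, $\cut f$ is the maximum of $|\E f\mathbf 1_S|$ over product sets $S$. Fixing three letters in \eqref{e:Lambda} shows that
\begin{equation}\label{e:cut}
|\Lambda(f,g_1,g_2,g_3)|\le\cut f\,\|g_1\|_\infty\|g_2\|_\infty\|g_3\|_\infty\qquad\text{if }g_1,g_2,g_3\ge0,
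\end{equation}
and likewise with $f$ in any other position. A family of Latin squares on $Q$ is \emph{negligible} if it has $O(n^{n^2}\e^{-5n^2})$ members.

Given a partition of $Q$, the \emph{block average} of a Latin square $L$ is obtained by averaging $\hat L$ over each product of three classes. It is a profile on $Q$. If $L$ is a random square that always has the same block average $W$, then convexity bounds the entropies of its cells:
\begin{equation}\label{e:cells}
n^{-2}\sum_{\text{cells }c}H(L(c))\le\log n-D(W).
\end{equation}
In particular, at most $n^{n^2}\e^{-D(W)n^2}$ squares have block average $W$. If the number of classes is bounded, then there are $\e^{O(n)}$ choices for the partition and $W$.

\begin{lem}\label{l:reg}
Let $\eta>0$. Outside a negligible family, each Latin square $L$ has a partition, with a number of classes bounded in terms of $\eta$, whose block average $W$ satisfies $\cut{\hat L-W}\le\eta$.
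\end{lem}

\begin{proof}
Start from the trivial partition. While the inequality fails, refine the partition by the three factors of a product set that witnesses this. By Pinsker's inequality, each step increases $D(W)$ by at least $2\eta^2$. After a bounded number of steps we either stop or have $D(W)>6$. The squares for which the latter happens are negligible, by the remarks above.
\end{proof}

\begin{lem}\label{l:count}
For $\zeta>0$ and $K\ge1$ there is $\eta>0$ such that the following holds for all $L$ outside a negligible family. Let $P\subseteq L$. Let $U\ge0$ have averages at most $1$ on stars, with $\cut{\hat P-U}\le2\eta$, and let $0\le U'\le\min(U,K)$. Then, for all $\phi,\psi\colon Q^3\to[0,1]$,
\[
\Lambda(\hat P,\hat P,\phi,\psi)\ge\Lambda(U',U',\phi,\psi)-3\zeta.
\]
The same is true for any other assignment of the four arguments to positions.
\end{lem}

\begin{proof}
Fix the letter shared by the positions of $\phi$ and $\psi$, so that these become functions of two variables. It suffices to compare the quantities
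\[
S_f(\phi,\psi)=\E\,f(a,b,c)f(a,b',c')\phi(b,b')\psi(c,c')
\]
for $f=\hat P$ and $f=U'$. Here the arguments of each factor $f$ are permuted as its position requires.

We claim that if $\theta$ is small enough then, outside a negligible family, $|S_{\hat P}(\phi,\psi)|\le\zeta$ whenever $P\subseteq L$, $|\phi|,|\psi|\le1$ and one of $\cut\phi,\cut\psi$ is at most $\theta$. By symmetry let $\cut\phi\le\theta$. Put
\[
\Theta(a,b,c)=\E_{b',c'}\,\hat P(a,b',c')\phi(b,b')\psi(c,c').
\]
Since $P$ is a partial Latin square, $|\E_{c'}\hat P(a,b',c')\psi(c,c')|\le1$. Hence $|\Theta|\le1$ and $\E|\Theta|\le4\theta$. If $|S_{\hat P}(\phi,\psi)|>\zeta$, then $|\Theta|>\zeta/2$ on at least $\zeta n^2/2$ entries of $L$.

Round $\phi$ and $\psi$ to a fine grid, and average over a suitable sample of $\lceil\sqrt n\rceil$ values of $b'$ only. By Hoeffding's inequality, this gives a function $\Theta'$ that is everywhere within $\zeta/8$ of $\Theta$. It is determined by the rounded functions, the sample and $O(n^{3/2})$ entries of $P$. So it lies in a fixed family of size $\e^{Cn^2}$, where $C$ depends only on $\zeta$. The set where $|\Theta'|>3\zeta/8$ has density at most $\theta'=16\theta/\zeta$, and contains at least $\zeta n^2/2$ entries of $L$. In a uniformly random $n\times n$ array, the number $X$ of entries in a given set of density at most $\theta'$ satisfies $\E(1/\theta')^X\le\e^{n^2}$. The number of exceptional squares is therefore at most $n^{n^2}\e^{(C+1)n^2}(\theta')^{\zeta n^2/2}$. This proves the claim.

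By the weak regularity lemma \cite{fk}, there are $[0,1]$-valued functions $\phi',\psi'$ that are within $\theta$ of $\phi,\psi$ in cut norm, and are constant on each of at most $r=r(\theta)$ rectangles. For the indicators of two rectangles, $S_f$ has the form $\E_aF_1(a)F_2(a)$. Here $F_1$ and $F_2$ are averages of $f$ against rectangles, and they lie in $[0,1]$ when $f$ is $\hat P$ or $U$. Replacing $\hat P$ by $U$, one factor at a time, thus costs at most $4\eta$. Consequently
\[
S_{\hat P}(\phi,\psi)\ge S_{\hat P}(\phi',\psi')-2\zeta\ge S_U(\phi',\psi')-2\zeta-4r^2\eta.
\]
Finally, $S_U(\phi',\psi')\ge S_{U'}(\phi',\psi')\ge S_{U'}(\phi,\psi)-2K^2\theta$. Choose $\theta$ and then $\eta$ small enough.
\end{proof}

The next lemma prevents double counting. Given a type of pair, let $\Xi(a,b)=(z,z')$, where $z$ and $z'$ are the third points of the entries of $L$ that cover $(a,b)$ and $(b,a)$.

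\begin{lem}\label{l:twins}
Let $\zeta>0$. Outside a negligible family, the squares of the sizes of the fibres of $\Xi$ sum to at most $\zeta n^3$.
\end{lem}

\begin{proof}
Call a fibre large if its size exceeds $\zeta n/2$. Each $z$ is the first coordinate for $n$ pairs, so there are $O(n)$ large fibres, each of size at most $n$. If the sum exceeds $\zeta n^3$, then at least $\zeta n^2/2$ pairs lie in large fibres. Choose $\lceil\zeta n^2/5\rceil$ of them with $a\ne b$, no two being reverses of each other. These pairs and the values of $\Xi$ on the large fibres can be listed in $\e^{O(n^2)}$ ways. For each chosen pair there are then $O(n)$ possibilities for $(z,z')$, rather than $n^2$. So the number of such squares is at most $n^{(1-\zeta/5)n^2}\e^{O(n^2)}$.
\end{proof}

Call a configuration \emph{generic} if its six points are distinct.

\begin{thm}\label{t:upper}
For each $\zeta>0$ there is $\theta>0$ such that, for large $n$, at most $\big(n\e^{-2-\gamma+\zeta}\big)^{n^2}$ Latin squares on $Q$ contain at most $\theta n^2$ generic configurations.
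\end{thm}

\begin{proof}
We prove the bound with $O(\zeta)$ in place of $\zeta$, the implied constant being absolute. Take $K$ from Lemma~\ref{l:trunc}. Then choose, in this order, $K_1$ large, $K_2$ large, $\zeta'$ small, $\eta$ small and $\theta$ small. We apply Lemmas~\ref{l:count} and~\ref{l:twins} with $\zeta'$, and Lemma~\ref{l:reg} with $\eta$.

We may assume that the family being counted has at least $n^{n^2}\e^{-3n^2}$ members. Remove the negligible families. At the cost of a factor $\e^{O(n)}$, keep only squares with a common partition and block average $W$. Let $L$ be uniform on what is left. Put $W_K=\min(W,K)$ and $A_K=\min(1,A(W_K))$.

Reveal the cells of $L$ in an independent, uniformly random order. Let $\log n-d_i$ be the conditional entropy of the symbol in the next cell, given the order and the first $i$ symbols. Then $H(L)=n^2\log n-\sum_id_i$, and $d_0\ge D(W)$ by \eqref{e:cells}. By symmetry, $d_{i+1}-d_i$ is the expected mutual information between the symbols in two random unrevealed cells, given the first $i$ entries. So $d_i$ is nondecreasing. Write $t=i/n^2$ and $m=n^2-i$. Since $\sum d_i\le4n^2$, we have $(1-t)d_i\le4$.

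Fix $i$ with $t\le1-\zeta$, and let $P$ be the set of revealed entries. Let $p(e)$ be the conditional probability that $e\in L\setminus P$. Put $\phi=np$ and $\phi_j=\min(\phi,K_j)$. Below, $\E$ includes the expectation over $P$. From $\E\,\phi\log\phi=(1-t)d_i$ we obtain
\begin{equation}\label{e:tail}
\E\,\phi\mathbf 1_{\phi>K_j}\le5/\log K_j.
\end{equation}
Hoeffding's inequality for sampling, applied to the $8^n$ product sets, shows that $\cut{\hat P-tW}\le2\eta$ with probability $1-o(1)$. As $\phi$ is the conditional expectation of $\hat L-\hat P$, convexity and \eqref{e:tail} give
\begin{equation}\label{e:close}
\E\cut{\phi_j-(1-t)W}\le4\eta+5/\log K_j.
\end{equation}

Say that an ordered pair $(e,h)$ of entries in distinct unrevealed cells \emph{clashes} if they share a pair, or form a generic configuration with two entries of $P$. For two given cells, let $J$ be the conditional probability that their entries clash. Let $\Pi$ be the same probability under the product of the two marginal distributions. Put $\lambda=-3\log\zeta$. By the variational formula for relative entropy, the mutual information is at least
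\[
-\lambda J-\log\big(1-(1-\e^{-\lambda})\Pi\big)\ge(1-\zeta^3)\Pi-\lambda J.
\]
Entries of $L$ never share a pair, so the values $J$ sum to at most $12\theta n^2$. Therefore
\begin{equation}\label{e:step}
m^2(d_{i+1}-d_i)\ge(1-\zeta^3)\,\E\sum_{(e,h)\text{ clashes}}p(e)p(h)-12\lambda\theta n^2.
\end{equation}

There are $2m$ pairs of types $\{1,3\}$ and $\{2,3\}$ that are not covered by $P$, and $p$ sums to $1$ on the star of each. So entries that share a pair contribute $2m-2\sum p(e)^2$ to the sum in \eqref{e:step}. By \eqref{e:tail}, the expectation of this is at least $2m-\zeta^3n^2$.

For the other clashes, add up $n^2\Lambda(\hat P,\hat P,\phi_1,\phi_2)$ over the twelve ways to assign positions to $\phi_1$ and $\phi_2$. This counts each configuration that has $e,h$ in the assigned positions and two entries of $P$ in the others, with weight $n^{-2}\phi_1(e)\phi_2(h)\le p(e)p(h)$. Only $O(n^3)$ of these configurations fail to be generic. In a generic one, the slots of the common point of $e$ and $h$ identify its letter. So $(e,h)$ is counted at most twice. If it is counted twice, then the common point is in the same slot of $e$ and $h$, and the two configurations interchange their positions. In each of the other two slots, the points of $e$ and $h$ form an argument of one of the maps $\Xi$, and the two resulting values agree. By Lemma~\ref{l:twins} and the Cauchy--Schwarz inequality, this happens for $O(\zeta'n^4)$ choices of $(e,h)$. The total overcount is thus $O(\zeta'K_1K_2n^2)$.

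Now apply Lemma~\ref{l:count} with $U=tW$ and $U'=tW_K$, obtaining
\[
\E\,\Lambda(\hat P,\hat P,\phi_1,\phi_2)\ge t^2\,\E\,\Lambda(W_K,W_K,\phi_1,\phi_2)-3\zeta'K_1K_2-o(1).
\]
By \eqref{e:cut} and \eqref{e:close}, replacing $\phi_2$ by $(1-t)W\ge(1-t)W_K$ costs at most $K^2K_1(4\eta+5/\log K_2)$. Doing the same for $\phi_1$ then costs at most $K^3(4\eta+5/\log K_1)$. The order in which the constants were chosen makes every error at most $\zeta^3$. Hence \eqref{e:step} becomes
\[
m^2(d_{i+1}-d_i)\ge2m+12t^2(1-t)^2A_Kn^2-O(\zeta^3n^2).
\]
Dividing by $m^2=(1-t)^2n^4$ and summing over $i$ gives
\[
d_i\ge D(W)-2\log(1-t)+4t^3A_K-O(\zeta)\qquad\text{for }t\le1-\zeta.
\]
Sum once more, using monotonicity for the remaining $i$. We find that $n^{-2}\sum d_i\ge D(W)+2+A_K-O(\zeta)$. By Lemma~\ref{l:trunc} and the bound $\gamma\le1$, this is at least $2+\gamma-O(\zeta)$, as required.
\end{proof}

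\begin{proof}[Proof of Theorems~$\ref{t:main}$ and~$\ref{t:more}$]
The bounds on $\gamma$ are Proposition~\ref{p:gamma}. The lower bounds in \eqref{e:main} follow from Lemma~\ref{l:frames} and Theorem~\ref{t:lower}, since class (i) contains the maximally nonassociative quasigroups. In classes (ii) and (iii) no configuration is generic, and in the other classes $a(Q)=o(n^2)$. So Theorem~\ref{t:upper} gives the upper bounds.
\end{proof}

\section{Conclusions}\label{s:conc}

Theorem~\ref{t:main} contrasts sharply with \cite{dw2}. A random quadratic orthomorphism gives a maximally nonassociative quasigroup with probability bounded away from zero, whereas a random Latin square does so with probability at most $\e^{-2n^2/3}$ for large $n$. On the other hand, Theorem~\ref{t:more}(i) shows that at this scale it is no harder to remove every avoidable associative triple than to leave $o(n^2)$ of them. Our arguments are asymptotic and say nothing about small orders.

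The value of $\gamma$ remains open. The statement $\gamma=1$, which would make the count $((1+o(1))n/\e^3)^{n^2}$, is equivalent to the inequality $D(W)+A(W)\ge1$ for all profiles. The proof of Proposition~\ref{p:gamma} never uses that the four arguments of $\Lambda$ are the same function, and any improvement beyond $\log2$ must do so. Indeed, if three arguments are the profile of one Latin square of order two and the fourth is the profile of the other, then $\Lambda=0$ while each has $D=\log2$.

\end{document}
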